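\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmax}{d_{\max}}
\newcommand{\fro}[1]{\lVert #1\rVert_F}
\newcommand{\op}[1]{\lVert #1\rVert_{\rm op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{A short proof of the quadratic sample threshold for\\
tensor-normal maximum likelihood estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ independent centered Gaussian tensors of format
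$d_1\times\cdots\times d_k$ share an unknown Kronecker-product covariance, and
write $D=\prod_ad_a$ and $\dmax=\max_ad_a$. \citet{he2026} showed that, with
high probability, the maximum likelihood estimator exists, is unique and is
accurate in the Fisher--Rao and Thompson metrics once $nD\gtrsim k^2\dmax^2$.
We give a short proof that starts from textbook Gaussian inequalities. A
commutator identity shows that, after the scale is profiled out, the objective
is strongly convex in the ordinary sense on an operator-norm ball of
log-precisions. A reflection of the data then bounds the minimizer in operator
norm, and all the error rates follow from this bound. The proof needs no
Riemannian geometry, Lipschitz extension theorem or gradient estimate. It also
gives an exponentially small failure probability and saves a factor $\sqrt k$
in the factorwise Fisher--Rao rate.
\end{abstract}

\section{Introduction}

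We observe independent tensors
\begin{equation}
 X_1,\ldots,X_n\sim N(0,\Theta^{-1}),\qquad
 \Theta=\Theta_1\otimes\cdots\otimes\Theta_k,              \label{eq:model}
\end{equation}
with unknown positive-definite factors $\Theta_a$ of size $d_a\times d_a$. Put
$D=\prod_ad_a$ and $\dmax=\max_ad_a$. \citet{derksen2022} determined when the
maximum likelihood estimator (MLE) exists almost surely. Our subject is the
sample size at which it becomes accurate, uniformly in $\Theta$.

\citet{franks2026} obtained Fisher--Rao error bounds for
$nD\gtrsim k^2\dmax^3$. The closest earlier work is that of \citet{he2026}, who
lowered the threshold to $nD\gtrsim k^2\dmax^2$ and added a Thompson bound for
the largest factors. They import a random-channel bound and a gradient bound
from \citet{franks2026}, transport a Riemannian Hessian across a geodesically
convex Thompson ball, and show that the minimizer over this ball is Lipschitz
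on a good set of data. They then pass from Riemannian distance to matrix
logarithms, extend the resulting map by Kirszbraun's theorem, and average the
extension over a group so that Gaussian concentration applies.

We keep their plan of constraining the estimator and showing, by stability and
symmetry, that the constraint is inactive. We also keep their insight that a
Gram bound should cover nonsymmetric matrices. Three observations remove the
rest of the machinery.

First, the problem can be treated in a vector space. As a function of the
log-precision, the profiled objective is strongly convex along straight
segments in an operator-norm ball of constant radius. This is read off from the
exponential series by one commutator step, the infinitesimal form of the
conjugation used by He and Cheng. Second, the minimizer need not be extended
beyond the good set, or centered. A reflection exchanges the data on which it
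stretches a direction $u$ more than a direction $v$ with the data on which it
does the opposite. These two sets are equally likely and far apart, so both are
unlikely. Third, the operator-norm bound so obtained implies the Fisher--Rao
rates, so the gradient at the truth is never estimated. We also prove the Gram
bound directly. Only an expectation has to be bounded, and the decoupling and
moment arguments of \citet{pisier2012,pisier2014} do this in a few lines.

Section 2 fixes notation and states the theorem. Sections 3--5 contain the
Gram, convexity and reflection lemmas, and Section 6 combines them.

\section{Model, coordinates and main result}

\subsection{Likelihood and error metrics}

Let $\cP$ be the set of Kronecker products of positive-definite matrices of
sizes $d_1,\ldots,d_k$. By the factors of $\Omega\in\cP$ we always mean the
canonical ones, for which $(\det\Omega_a)^{1/d_a}$ does not depend on $a$. Put
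\[
 M=nD,\qquad x=M^{-1/2}(X_1,\ldots,X_n)\in\R^{D\times n},\qquad
 \ip AB=\tr(A^TB).
\]
The MLE $\widehat\Theta$ is the minimizer over $\cP$ of
\[
 f_x(\Omega)=\ip x{\Omega x}-D^{-1}\log\det\Omega .
\]
Errors are measured by the Fisher--Rao and Thompson distances
\[
 d_{\rm FR}(A,B)=2^{-1/2}\fro{\log(A^{-1/2}BA^{-1/2})},\qquad
 d_{\rm op}(A,B)=\op{\log(A^{-1/2}BA^{-1/2})}.
\]
The letter $C$ denotes universal constants.

\subsection{Logarithmic coordinates}

For a $d_a\times d_a$ matrix $U$, let $U^{(a)}$ be the Kronecker product with
$U$ in position $a$ and identities elsewhere. Define two vector spaces of
$D\times D$ matrices,
\[
 \fg=\Bigl\{\sum_aZ_a^{(a)}:Z_a\in\R^{d_a\times d_a}\Bigr\},\qquad
 \fp=\Bigl\{\sum_aH_a^{(a)}:H_a=H_a^T,\ \tr H_a=0\Bigr\},
\]
with the norm $|Z|=D^{-1/2}\fro Z$. Matrices acting on different modes commute,
so $\fg$ is closed under the commutator $[Z,H]=ZH-HZ$. We represent $Z\in\fg$
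with $Z_2,\ldots,Z_k$ traceless. The summands are then orthogonal, whence
\begin{equation}
 |Z|^2=\sum_a\frac{\fro{Z_a}^2}{d_a},\qquad
 \op{Z_a}\leq\sqrt{d_a}\,|Z|,\qquad
 \op Z\leq\sqrt{k\dmax}\,|Z|.                               \label{eq:norms}
\end{equation}

Each element of $\cP$ is uniquely $e^he^H$ with $h\in\R$ and $H\in\fp$, and its
factors are $e^{h/k}e^{H_a}$. In these coordinates
\[
 f_x(e^he^H)=e^h\phi_x(H)-h,\qquad \phi_x(H)=\ip x{e^Hx}.
\]
For $x\neq0$ the minimum over $h$ is $1+\log\phi_x(H)$. Hence, if $\phi_x$ has
a unique minimizer $H$ on $\fp$, the MLE exists, is unique, and is given by
\begin{equation}
 \widehat\Theta=e^he^H,\qquad h=-\log\phi_x(H).             \label{eq:profile}
\end{equation}

\subsection{Gaussian facts}

Here and in Sections 3--5 we take $\Theta=I_D$, so that $x$ has independent
$N(0,1/M)$ entries. Besides Wick's formula, we quote three standard facts. If
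$g:\R^{D\times n}\to\R$ is $L$-Lipschitz for the Frobenius norm, then
\begin{equation}
 \Prob\{g(x)-\E g(x)\geq s\}\leq e^{-Ms^2/(2L^2)},\qquad s>0 \label{eq:conc}
\end{equation}
\citep[Theorem 5.6]{boucheron2013}. A standard Gaussian $m\times m'$ matrix $G$
satisfies $\Prob\{\op G\geq\sqrt m+\sqrt{m'}+s\}\leq e^{-s^2/2}$
\citep[Theorem II.13]{davidson2001}, and so, by integration,
\begin{equation}
 (\E\op G^{2q})^{1/q}\leq C(m+m'+q),\qquad q\geq1.          \label{eq:gauss}
\end{equation}
Finally, the unit sphere of $\R^d$ contains a $1/2$-net of at most $5^d$ points
\citep[Corollary 4.2.13]{vershynin2018}.

\subsection{Main theorem}

\begin{theorem}[Quadratic sample threshold]
\label{thm:main}
There is a universal constant $C$ with the following property. If $t\geq1$ and
\begin{equation}
 nD\geq Ck^2\dmax^2t^2,                                     \label{eq:threshold}
\end{equation}
then under \eqref{eq:model}, with probability at least $1-(k+2)e^{-t^2\dmax}$,
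the MLE exists, is unique and satisfies, for every $a$,
\[
 d_{\rm FR}(\widehat\Theta,\Theta)\leq C\frac{\sqrt k\,\dmax}{\sqrt n}\,t,\qquad
 d_{\rm FR}(\widehat\Theta_a,\Theta_a)\leq C\frac{\sqrt{d_a}\,\dmax}{\sqrt{nD}}\,t,\qquad
 d_{\rm op}(\widehat\Theta_a,\Theta_a)\leq C\frac{\dmax}{\sqrt{nD}}\,t.
\]
\end{theorem}

This contains the main theorem of \citet{he2026}, which has the same hypothesis
and the same first bound. There the second bound has an extra factor $\sqrt k$,
the third is stated for $d_a=\dmax$, and the failure probability is
$Cke^{-ct^2\dmax}$ plus further terms, some of which decay only polynomially
in $nD$.

\section{A Gram bound by decoupling}

The good data form the closed set
\[
 \cG=\bigl\{x:\ \tfrac12|Z|\leq\fro{Zx}\leq2|Z|\ \text{ for all }Z\in\fg\bigr\}.
\]
In the next proof, the decoupling follows \citet[Appendix]{pisier2014}. The
trace computation follows \citet[Theorem 16.6]{pisier2012}, who builds on
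\citet{haagerup1999}; see also \citet[\S5]{gonzalez2018}.

\begin{lemma}[Gram bound]
\label{lem:gram}
If $M\geq Ck^2\dmax^2$, then $\Prob\{x\notin\cG\}\leq e^{-M/(32k\dmax)}$.
\end{lemma}

\begin{proof}
Let $\delta(x)=\sup_Z\bigl|\fro{Zx}-1\bigr|$, where $Z$ ranges over the unit
sphere of $\fg$. By \eqref{eq:norms}, $\delta$ is $\sqrt{k\dmax}$-Lipschitz, so
by \eqref{eq:conc} it suffices to show that $\E\delta\leq1/4$.

Let $y$ be an independent copy of $x$, and let $\beta_{ab}$ be the supremum of
$\ip{U^{(a)}x}{V^{(b)}y}$ over $\fro U^2=d_a$ and $\fro V^2=d_b$. We have
$\E\fro{Zy}^2=|Z|^2$, and $(x+y,x-y)$ has the law of $\sqrt2\,(x,y)$. Using
$|s-1|\leq|s^2-1|$ for $s\geq0$, Jensen's inequality and Cauchy--Schwarz, we get
\[
 \E\delta\leq\E\sup_Z\bigl|\fro{Zx}^2-\fro{Zy}^2\bigr|
 =2\,\E\sup_Z|\ip{Zx}{Zy}|
 \leq2\Bigl(\sum_{a,b}\E\beta_{ab}^2\Bigr)^{1/2}.
\]
It is therefore enough to prove that $\E\beta_{ab}^2\leq C\dmax^2/M$.

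For $a=b$, flatten $\sqrt M\,x$ and $\sqrt M\,y$ into standard Gaussian
$d_a\times(M/d_a)$ matrices $A$ and $B$. Then
$M\ip{U^{(a)}x}{V^{(a)}y}=\ip U{VBA^T}$, so $M\beta_{aa}\leq d_a\op{BA^T}$.
Given $A$, the matrix $BA^T$ has the law of $G(AA^T)^{1/2}$ with $G$ standard
Gaussian of size $d_a\times d_a$. Thus \eqref{eq:gauss} gives
$\E\op{BA^T}^2\leq Cd_a(d_a+M/d_a)\leq CM$, as required.

For $a\neq b$, slice $\sqrt M\,x$ and $\sqrt M\,y$ into standard Gaussian
$d_a\times d_b$ matrices $A_i$ and $B_i$, where $1\leq i\leq N=M/(d_ad_b)$. Then
$M\ip{U^{(a)}x}{V^{(b)}y}=\ip U{\sum_iB_iV^TA_i^T}$, so
\[
 M\beta_{ab}=\sqrt{d_ad_b}\,\op S,\qquad S=\sum_iA_i\otimes B_i .
\]
Take $q=\dmax$. For a word $w\in\{1,\ldots,N\}^{2q}$ put
\[
 \mu_w=\E\tr(A_{w_1}A_{w_2}^T\cdots A_{w_{2q-1}}A_{w_{2q}}^T),\qquad
 \mu=\E\tr\{(A_1A_1^T)^q\}.
\]
Wick's formula writes $\mu$ as a sum of nonnegative terms, one for each pairing
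of the $2q$ positions, and $\mu_w$ as the subsum over pairings that join only
equal letters. Hence $0\leq\mu_w\leq\mu$. Also $\sum_w\mu_w=N^q\mu$, because
$\sum_iA_i$ has the law of $\sqrt N A_1$. Therefore
\[
 \E\op S^{2q}\leq\E\tr\{(SS^T)^q\}=\sum_w\mu_w^2\leq N^q\mu^2 .
\]
By \eqref{eq:gauss}, $\mu^{1/q}\leq(\dmax\E\op{A_1}^{2q})^{1/q}\leq C\dmax$. So
$\E\op S^2\leq CN\dmax^2$, which is the required bound.
\end{proof}

\section{Ordinary convexity on an operator-norm ball}

This section is deterministic. Fix $R=1/100$ and consider the compact convex set
\[
 \cC=\{H\in\fp:\op H\leq R\}.
\]

\begin{lemma}[Derivatives of the exponential]
\label{lem:deriv}
Let $x\in\cG$, $H\in\cC$ and $Z\in\fp$, and let $\dot Q$ and $\ddot Q$ be the
first two derivatives of $s\mapsto e^{H+sZ}$ at $s=0$. Then
\[
 \fro{\dot Qx}\leq\tfrac52|Z|,\qquad \ip x{\ddot Qx}\geq\tfrac18|Z|^2 .
\]
\end{lemma}

\begin{proof}
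We claim that
\begin{equation}
 \fro{YH^jx}\leq2(3R)^j|Y|,\qquad Y\in\fg,\quad j\geq0.      \label{eq:comm}
\end{equation}
For $j=0$ this holds because $x\in\cG$. The induction step follows from
\[
 YH^{j+1}x=HYH^jx+[Y,H]H^jx,
\]
since $[Y,H]\in\fg$ and $|[Y,H]|\leq2R|Y|$.

Differentiating the exponential series gives
\[
 \dot Q=\sum_{i,j\geq0}\frac{H^iZH^j}{(i+j+1)!},\qquad
 \ip x{\ddot Qx}=\sum_{i,j,l\geq0}\frac{2\ip{ZH^ix}{H^jZH^lx}}{(i+j+l+2)!}.
\]
In each sum, the coefficients of the terms of degree $m$ in $H$ add up to
$1/m!$. Thus \eqref{eq:comm} yields
\[
 \fro{\dot Qx}\leq2e^{3R}|Z|,\qquad
 \ip x{\ddot Qx}\geq\fro{Zx}^2-4(e^{3R}-1)|Z|^2 .
\]
Finally, $\fro{Zx}^2\geq|Z|^2/4$ and $e^{3R}-1<1/32$.
\end{proof}

For $x\in\cG$ the function $\phi_x$ is therefore strictly convex on $\cC$.
Write $H(x)=\sum_aH_a(x)^{(a)}$ for its unique minimizer on $\cC$.

\begin{lemma}[The constrained minimizer]
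\label{lem:min}
Let $x,y\in\cG$.

{\rm(i)} We have $|H(x)-H(y)|\leq40\fro{x-y}$.

{\rm(ii)} If $\op{H(x)}<R$, then $H(x)$ is the unique minimizer of $\phi_x$ on
all of $\fp$.
\end{lemma}

\begin{proof}
(i) Put $Z=H(y)-H(x)$ and $Q_s=e^{H(x)+sZ}$ for $0\leq s\leq1$. Minimality at
the two ends gives $\ip x{\dot Q_0x}\geq0\geq\ip y{\dot Q_1y}$. By
Lemma~\ref{lem:deriv} and the symmetry of $\dot Q_1$,
\[
 \tfrac18|Z|^2\leq\ip x{\dot Q_1x}-\ip y{\dot Q_1y}
 =\ip{x-y}{\dot Q_1x+\dot Q_1y}\leq5|Z|\,\fro{x-y}.
\]

(ii) This is the usual convexity argument \citep{kempf1979,wiesel2012}. Let
$H=H(x)$ and let $H'\neq H$ be in $\fp$. Working factor by factor, we can write
$e^{H'}=e^{H/2}e^Ze^{H/2}$ with $0\neq Z\in\fp$, and
$K_s=\log(e^{H/2}e^{sZ}e^{H/2})$ is a continuous path in $\fp$ from $H$ to
$H'$. For small $s>0$ it lies in $\cC\setminus\{H\}$, so
$\phi_x(K_s)>\phi_x(H)$. But $\phi_x(K_s)=\ip{e^{H/2}x}{e^{sZ}e^{H/2}x}$ is a
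nonnegative combination of exponentials in $s$, hence convex. So the strict
inequality persists at $s=1$.
\end{proof}

\section{Operator-norm localization by reflection}

Let $U$ be an orthogonal $d_a\times d_a$ matrix and put $W=U^{(a)}$.
Conjugation by $W$ preserves $\fg$, its norm and $\cC$, and
$\phi_{Wx}(WHW^T)=\phi_x(H)$. Hence the map $x\mapsto Wx$, which preserves the
law of $x$, also preserves $\cG$, and
\begin{equation}
 H_a(Wx)=UH_a(x)U^T,\qquad x\in\cG.                          \label{eq:equiv}
\end{equation}

\begin{lemma}[Reflection bound]
\label{lem:reflect}
For every mode $a$ and every $\tau\geq d_a$,
\[
 \Prob\bigl\{x\in\cG,\ \op{H_a(x)}\geq500\sqrt{d_a\tau/M}\bigr\}\leq e^{-\tau}.
\]
\end{lemma}

\begin{proof}
Put $s=250\sqrt{d_a\tau/M}$. For distinct unit vectors $u,v\in\R^{d_a}$ define
\[
 g(x)=u^TH_a(x)u-v^TH_a(x)v,\qquad A_\pm=\{x\in\cG:\pm g(x)\geq s\}.
\]
Taking $U$ in \eqref{eq:equiv} to be the reflection that swaps $u$ and $v$
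shows that $A_+$ and $A_-$ have the same probability $p$. By
Lemma~\ref{lem:min}(i) and \eqref{eq:norms}, $g$ is Lipschitz on $\cG$ with
constant $L=80\sqrt{d_a}$. If $p>0$, the distance $\rho(x)$ from $x$ to $A_+$
is thus a $1$-Lipschitz function on $\R^{D\times n}$ that vanishes on $A_+$ and
is at least $2s/L$ on $A_-$. Either $\E\rho-\rho\geq s/L$ throughout $A_+$, or
$\rho-\E\rho\geq s/L$ throughout $A_-$. In both cases \eqref{eq:conc} gives
\[
 p\leq e^{-Ms^2/(2L^2)}\leq e^{-9\tau/2}.
\]

Now fix a $1/2$-net of the unit sphere with at most $5^{d_a}$ points. Let
$F=H_a(x)$ have extreme eigenvalues $\lambda_\pm$, with unit eigenvectors
$u_\pm$. As $F$ is traceless, $\Delta=\lambda_+-\lambda_-\geq\op F$. A net
point $u$ within $1/2$ of $u_+$ satisfies
\[
 \lambda_+-u^TFu=(u-u_+)^T(\lambda_+I-F)(u-u_+)\leq\Delta/4,
\]
and likewise $v^TFv-\lambda_-\leq\Delta/4$ for a net point $v$ within $1/2$ of
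$u_-$. So $\op F\geq2s$ forces $u^TFu-v^TFv\geq s$ for some pair of net points.
By a union bound, the probability in the lemma is at most
$25^{d_a}e^{-9\tau/2}\leq e^{-\tau}$.
\end{proof}

\section{Proof of the main theorem}

The map $\Omega\mapsto\Theta^{1/2}\Omega\Theta^{1/2}$ is a bijection of $\cP$,
and it acts on canonical factors by
$\Omega_a\mapsto\Theta_a^{1/2}\Omega_a\Theta_a^{1/2}$. Both distances are
invariant under congruence, and $f_x(\Theta^{1/2}\Omega\Theta^{1/2})$ differs
from $f_{\Theta^{1/2}x}(\Omega)$ by a constant. We may therefore assume that
$\Theta=I_D$.

Put $\eps=t\dmax/\sqrt M$. By \eqref{eq:threshold}, $k\eps$ is below any
universal constant we choose. The function $\bigl|\fro x-1\bigr|$ is
$1$-Lipschitz, and its mean is at most $\E\bigl|\fro x^2-1\bigr|\leq\sqrt{2/M}$.
Apply Lemma~\ref{lem:gram}, then \eqref{eq:conc} to this function, and then
Lemma~\ref{lem:reflect} with $\tau=t^2\dmax$. Outside an event of probability
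at most $(k+2)e^{-t^2\dmax}$, we obtain
\[
 x\in\cG,\qquad \bigl|\fro x-1\bigr|\leq3\eps,\qquad
 \max_a\op{H_a(x)}\leq500\eps .
\]
Assume these conditions and write $H=H(x)$. Then $\op H\leq500k\eps<R$, so by
Lemma~\ref{lem:min}(ii) the MLE exists, is unique and is given by
\eqref{eq:profile}. Moreover, $|H|\leq500\sqrt k\,\eps$ by \eqref{eq:norms}.

It remains to bound the scale $h=-\log\phi_x(H)$. We have $e^H\succeq I_D+H$,
and $|\ip x{Hx}|\leq4|H|$ on $\cG$. Together with minimality, this gives
\[
 \fro x^2-4|H|\leq\phi_x(H)\leq\phi_x(0)=\fro x^2 .
\]
Thus $|\phi_x(H)-1|\leq C\sqrt k\,\eps\leq1/2$, and so $|h|\leq C\sqrt k\,\eps$.
Consequently
\begin{align*}
 d_{\rm op}(\widehat\Theta_a,I_{d_a})&\leq|h|/k+\op{H_a}\leq C\eps,\\
 d_{\rm FR}(\widehat\Theta_a,I_{d_a})
   &\leq\sqrt{d_a/2}\;d_{\rm op}(\widehat\Theta_a,I_{d_a})\leq C\sqrt{d_a}\,\eps,\\
 d_{\rm FR}(\widehat\Theta,I_D)&=\sqrt{D/2}\,(h^2+|H|^2)^{1/2}\leq C\sqrt{kD}\,\eps .
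\end{align*}
These are the three bounds of Theorem~\ref{thm:main}. \qed

\section{Discussion}

The quadratic threshold can be read from Lemma~\ref{lem:reflect}. In a fixed
direction $H_a(x)$ fluctuates by at most order $\sqrt{d_a/M}$, the net costs a
factor $\sqrt{d_a}$, and the $k$ resulting errors must fit into a ball of
constant radius. Using the lemma also with $\tau=t^2d_a$ gives
$d_{\rm op}(\widehat\Theta_a,\Theta_a)\leq Ct(d_a+\dmax/\sqrt k)/\sqrt M$, at an
additional failure probability of $e^{-t^2d_a}$ per mode. This recovers the
factorwise corollary of \citet{he2026}. Their lower bounds, which are separate
from the theorem proved here, show that the power of $\dmax$ in the threshold
cannot be reduced. We have not tried to optimize the numerical constants or the
power of $k$.

\begin{thebibliography}{99}

\bibitem[Boucheron et~al.(2013)]{boucheron2013}
Boucheron, S., Lugosi, G. and Massart, P. (2013).
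\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press.

\bibitem[Davidson and Szarek(2001)]{davidson2001}
Davidson, K.~R. and Szarek, S.~J. (2001).
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 317--366.
North-Holland.

\bibitem[Derksen et~al.(2022)]{derksen2022}
Derksen, H., Makam, V. and Walter, M. (2022).
Maximum likelihood estimation for tensor normal models via castling transforms.
\emph{Forum Math. Sigma} \textbf{10}, e50.

\bibitem[Franks et~al.(2026)]{franks2026}
Franks, C., Oliveira, R., Ramachandran, A. and Walter, M. (2026).
Near optimal sample complexity for matrix and tensor normal models via geodesic
convexity. \emph{Ann. Statist.} \textbf{54}, 93--119.

\bibitem[Gonz\'alez-Guill\'en et~al.(2018)]{gonzalez2018}
Gonz\'alez-Guill\'en, C.~E., Junge, M. and Nechita, I. (2018).
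On the spectral gap of random quantum channels. arXiv:1811.08847.

\bibitem[Haagerup and Thorbj{\o}rnsen(1999)]{haagerup1999}
Haagerup, U. and Thorbj{\o}rnsen, S. (1999).
Random matrices and $K$-theory for exact $C^*$-algebras.
\emph{Doc. Math.} \textbf{4}, 341--450.

\bibitem[He and Cheng(2026)]{he2026}
He, H. and Cheng, G. (2026).
Tensor-normal maximum likelihood estimation at the operator-norm sample
threshold. arXiv:2608.10488.

\bibitem[Kempf and Ness(1979)]{kempf1979}
Kempf, G. and Ness, L. (1979).
The length of vectors in representation spaces.
In \emph{Algebraic Geometry}, Lecture Notes in Math. \textbf{732}, 233--243.
Springer.

\bibitem[Pisier(2012)]{pisier2012}
Pisier, G. (2012).
Grothendieck's theorem, past and present.
\emph{Bull. Amer. Math. Soc.} \textbf{49}, 237--323.

\bibitem[Pisier(2014)]{pisier2014}
Pisier, G. (2014).
Quantum expanders and geometry of operator spaces.
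\emph{J. Eur. Math. Soc.} \textbf{16}, 1183--1219.

\bibitem[Vershynin(2018)]{vershynin2018}
Vershynin, R. (2018).
\emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Wiesel(2012)]{wiesel2012}
Wiesel, A. (2012).
Geodesic convexity and covariance estimation.
\emph{IEEE Trans. Signal Process.} \textbf{60}, 6182--6189.

\end{thebibliography}
\end{document}
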